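\documentclass[10pt, a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsthm, amsmath, amssymb, mathtools}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\title{Congruences of Hilbert modular forms and modularity of genus one curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{corol}[subsubsection]{Corollary}
\newtheorem{lem}[subsubsection]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[subsubsection]{Remark}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Fp}{\mathbf{F}_p}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sel}{\mathrm{Sel}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}

\DeclareFontFamily{U}{wncy}{}
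\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sh}{\mathord}{mcy}{"58}

\numberwithin{equation}{subsection}

\begin{document}

\begin{abstract}
Let $E$ be a modular elliptic curve over a totally real field $F$, and let $p\geq 5$ be an unramified prime of good ordinary reduction with surjective mod $p$ representation. We show that every $E$-torsor of $p$-power order having points at the bad places and above $p$ embeds in a Hilbert modular abelian variety. In particular, the $p$-primary part of the Jetchev--Stein conjecture holds for $E$ over $F$, whatever its rank. For semistable curves of analytic rank at most one, we prove the latter assertion at supersingular primes as well.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $E$ be an elliptic curve over a totally real field $F$. Genus one curves with Jacobian $E$ are classified by $H^1(F,E)$, and those having points everywhere locally form the Tate--Shafarevich group $\Sh(E/F)$. An embedding of $E$ in an abelian variety $A$ gives an exact sequence
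\begin{equation*}
(A/E)(F)\rightarrow H^1(F,E)\rightarrow H^1(F,A).
\end{equation*}
A class killed by the second map is said to be visible in $A$; the corresponding curve is then the fiber of $A\rightarrow A/E$ over a rational point.

\subsection{Modularity of Tate--Shafarevich classes}

In this text, a \emph{newform} is a cuspidal Hilbert newform over $F$ of parallel weight two and trivial central character. An abelian variety over $F$ is \emph{modular} if it is isogenous to a product of abelian varieties attached to newforms. For $F=\Q$ these are the quotients of the Jacobians $J_0(M)$. A class in $H^1(F,E)$ is \emph{modular} if it is visible in a modular abelian variety.

\subsubsection{} Jetchev--Stein conjectured that all classes in $\Sh(E/\Q)$ are modular \cite[Conjecture 7.1.1]{js07}. They proved this for classes of order $2$ and, using \cite{maz99}, of order $3$. The closest result to ours is due to Tamiozzo \cite{tam24}. He treats classes in $\Sh(E/\Q)$ of prime order $p\geq 5$, for $E$ semistable with good reduction at $p$, under surjectivity and ramification hypotheses on $E[p]$. He observes that the cohomology classes of Bertolini--Darmon \cite{bd05} are visible, and shows that they generate the mod $p$ Selmer group.

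The second step requires certain $L$-values to be $p$-adic \emph{units}. It therefore rests on an integral Iwasawa main conjecture, on multiplicity one and on an integral comparison of periods, all of which are delicate when $F\neq \Q$.

\subsection{Modularity of genus one curves}

We give an argument which only needs $L$-values to be \emph{non-zero}. It works over every totally real field and for classes of any $p$-power order, and it reaches torsors which are not locally trivial. The following is the first part of Theorem \ref{mainthm}.

\begin{thm}\label{introthm}
Let $E/F$ be a modular elliptic curve of conductor $\fn$. Let $p\geq 5$ be a prime unramified in $F$, above which $E$ has good ordinary reduction. Assume that $\bar\rho:G_F\rightarrow \mathrm{Aut}(E[p])$ is surjective. Then every class in $H^1(F,E)[p^\infty]$ which is locally trivial at the places dividing $p\fn$ is modular. In particular, every class in $\Sh(E/F)[p^\infty]$ is modular.
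\end{thm}

\subsubsection{} Nothing is assumed on the rank or the conductor of $E$, or on the finiteness of $\Sh(E/F)$. The curve $E$ need not be covered by a Shimura curve: it may have good reduction everywhere over a field of even degree.

We do not obtain the whole conjecture. Our methods leave out the primes $2$ and $3$, the primes which are ramified, bad or non-surjective, and the supersingular primes not covered by Theorem \ref{mainthm}(2).

\subsubsection{} The proof has three steps.
\begin{enumerate}
\item By global duality, a class in $H^1(F,E[p^k])$ is a sum of classes lying in cyclic Selmer groups, defined by local conditions of multiplicative type at finitely many places.
\item Each of these cyclic groups embeds in the Selmer group of a newform $g$ congruent to $E$, and $g$ can be chosen with finite Selmer group. We construct the Galois representation of $g$ by the methods of Ramakrishna \cite{ram02}, Khare--Larsen--Ramakrishna \cite{klr05} and Fakhruddin--Khare--Patrikis \cite{fkp21}. A theorem of Wan \cite{wan15} gives $L(g,1)\neq 0$.
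\item Hence the Bertolini--Darmon classes of $g$ modulo $p^N$ span a suitable relaxed Selmer group, up to an exponent independent of $N$. That group is free over $\Z/p^N\Z$, so for large $N$ the span contains all of its elements of small order. This is why the valuation of the $L$-value plays no role.
\end{enumerate}
Over totally real fields the classes in (3) were studied by Longo \cite{lon12} and Nekov\'a\v{r} \cite{nek12}. The idea of reaching Selmer classes through ramified ones goes back to Kolyvagin, and was applied to genus one curves by \c{C}iperiani--Wiles \cite{cw08}.

\subsection{Structure of the text}

Steps (1) and (2) occupy \S\ref{sec-gen} and \S\ref{sec-lift}. In \S\ref{sec-vis} we record some formal properties of visibility. The main results are stated and proved in \S\ref{sec-mod}.

\section{Generating Galois cohomology by cyclic Selmer groups}\label{sec-gen}

\subsection{Admissible and auxiliary primes}

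\subsubsection{Setting}\label{setting} Throughout, $E/F$ is a modular elliptic curve of conductor $\fn$. We fix a prime $p\geq 5$, unramified in $F$ and prime to $\fn$, such that $\bar\rho:G_F\rightarrow \mathrm{Aut}(E[p])=\GL_2(\Fp)$ is surjective. Let $S$ be the set of places dividing $p\fn$, let $\varepsilon$ be the cyclotomic character, and let $\g=\mathrm{ad}^0\bar\rho$. For a finite place $v$, we write $G_v$ for a decomposition group, $q_v$ for the norm of $v$, and $\langle\ ,\ \rangle_v$ for the local Tate pairing. By \emph{reciprocity} we mean the relation $\sum_v\langle x,y\rangle_v=0$ between global classes. As $p$ is odd, no local conditions are needed at infinity.

All lifts of $\bar\rho$, or of its local restrictions, are required to have determinant $\varepsilon$. A lift $\rho_n:G_F\rightarrow \Gamma_n=\GL_2(\Z/p^n\Z)$ is surjective: its image contains $\mathrm{SL}_2(\Z/p^n\Z)$ because $p\geq 5$, and $\varepsilon$ is onto. We denote by $W_n$ the underlying module. For $m\leq n$ we identify $W_m=W_n[p^m]$ with $W_n/p^m$. Since $W_1$ has no invariants, $H^1(F,W_m)=H^1(F,W_n)[p^m]$.

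\subsubsection{}\label{primes} Fix a root of unity $\zeta\in\Z_p^\times$ of order $p-1$, and let $\tau=\mathrm{diag}(\zeta,1)$. A prime $\ell\notin S$ of $F$ at which $\rho_n$ is unramified is called \emph{$n$-admissible} if $\rho_n(\Frob_\ell)$ is conjugate to $\tau$, and \emph{$n$-auxiliary} if it is conjugate to $-\tau$. Such a prime always comes with a choice of $G_\ell$ for which $\rho_n(\Frob_\ell)=\pm\tau$. We omit $n$ when $n=1$. Note that $q_\ell\equiv\zeta\not\equiv\pm1\pmod p$. This has the following consequences.
\begin{enumerate}
\item If $\ell$ is $n$-admissible and $m\leq n$, then $W_m=\mu_{p^m}\oplus\Z/p^m\Z$ as a $G_\ell$-module. The group $H^1(F_\ell,W_m)$ is accordingly the sum of two copies of $\Z/p^m\Z$.
\item If $\ell$ is auxiliary and $M=\g$ or $\g(1)$, then $H^1(F_\ell,M)=H^1(F_\ell,\Fp(1))\oplus H^1(F_\ell,\Fp)$ is the sum of two lines. Here $\Fp$ is the $\tau$-invariant line of $M$, of which we fix a basis once and for all.
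\item If $\ell$ is auxiliary, then $W_1$ has no $G_\ell$-cohomology. The same is then true for every lift of it, ramified at $\ell$ or not.
\end{enumerate}
In (1) and (2) we call $r_\ell$ and $u_\ell$ the coordinates on the first and second summand; $u_\ell$ is evaluation at $\Frob_\ell$. A class is unramified if and only if $r_\ell$ vanishes on it. We normalize $r_\ell$ so that
\begin{equation}\label{pairing}
\langle x,y\rangle_\ell=r_\ell(x)u_\ell(y)+u_\ell(x)r_\ell(y).
\end{equation}

\begin{lem}\label{cheb}
Let $\rho_n$ be a lift of $\bar\rho$.
\begin{enumerate}
\item Let $y\in H^1(F,W_m)$ have order $p^m$, with $m\leq n$. Every element of $\Z/p^m\Z$ equals $u_\ell(y)$ for infinitely many $n$-admissible primes $\ell$. These can be taken inert in a given quadratic extension of $F$ unramified above $p$.
\item Take finitely many linearly independent classes in $H^1(F,\g)$, and likewise in $H^1(F,\g(1))$. There are infinitely many $n$-auxiliary primes $\ell$ for which $u_\ell$ takes prescribed values on all of them.
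\end{enumerate}
\end{lem}

\begin{proof}
We first check that $H^1(\Gamma_n,M)=0$ for $M=W_m,\g(1),\g$. In the first two cases the scalar matrix $\zeta$ acts without fixed vectors. For $\g$ and $n=1$, the $H^1$ of the upper unipotent subgroup is a line on which $\mathrm{diag}(a,d)$ acts by the non-trivial character $(d/a)^2$, whence the vanishing. For $n>1$, a non-zero class would therefore be non-zero on the congruence subgroup, and would split $\mathrm{PGL}_2(\Z/p^2\Z)\rightarrow\mathrm{PGL}_2(\Fp)$. This is impossible, as a non-trivial unipotent element has no lift of order $p$ when $p\geq5$.

Restriction to $\ker\rho_n$ is thus injective on our cohomology groups. In (1), the resulting map $\ker\rho_n\rightarrow W_m$ is onto, because the submodules of $W_m$ are the $p^iW_m$. In (2), the map from $\ker\rho_n$ to the appropriate sum of copies of $\g$ and $\g(1)$ is onto, because these modules are absolutely irreducible and not isomorphic. Choose $\sigma$ with $\rho_n(\sigma)=\pm\tau$. A cocycle satisfies $x(\gamma\sigma)=x(\gamma)+x(\sigma)$ for $\gamma\in\ker\rho_n$, so Chebotarev's theorem gives the required primes. Finally, the field cut out by $\rho_n$ and the cocycles has only one quadratic subextension, which is ramified above $p$.
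\end{proof}

\subsection{Cyclic Selmer groups}

\subsubsection{Local conditions}\label{loccond} For an elliptic curve $C/F_v$, the \emph{Kummer condition} is the image of $C(F_v)$ in $H^1(F_v,C[p^j])$. It is its own orthogonal complement, and for $i\leq j$ its preimage in $H^1(F_v,C[p^i])$ is again the Kummer condition. The unramified condition on an unramified module $W_j$ at $v\nmid p$ has the same two properties.

A \emph{toric set of level $j$} is a finite set $\fm$ of finite places outside $S$, each equipped with a $G_v$-equivariant embedding $\mu_{p^j}\rightarrow E[p^j]$. For $v\in\fm$, the module $E[p^j]$ is an extension of $\Z/p^j\Z$ by $\mu_{p^j}$. Representing its class in $F_v^\times/(F_v^\times)^{p^j}$ by an element of positive valuation, we find a Tate curve $E_v/F_v$ and an isomorphism of extensions $E_v[p^j]\simeq E[p^j]$. The Kummer condition of $E_v$ is the image of $H^1(F_v,\mu_{p^j})$.

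For $i\leq j$, we define $\Sel_\fm(E[p^i])\subset H^1(F,E[p^i])$ by the Kummer conditions of $E_v$ at $v\in\fm$ and of $E$ elsewhere. Any finite set of $j$-admissible primes for $E[p^j]$ is a toric set.

\begin{prop}\label{gen}
Let $c\in H^1(F,E[p^k])$ satisfy the Kummer conditions at $S$. Then $c$ is a sum of classes each of which lies in a cyclic group $\Sel_\fm(E[p^j])$, for some $j\leq k$ and some toric set $\fm$ of level $j$.
\end{prop}

\begin{proof}
\textit{Step 1.} There is a set $\fl$ of $k$-admissible primes with $\Sel_\fl(E[p])=0$. Indeed, given any $\fl$ and $0\neq y\in\Sel_\fl(E[p])$, choose $\ell\notin\fl$ with $u_\ell(y)\neq0$. Classes in $\Sel_{\fl\cup\{\ell\}}(E[p])$ are killed by $u_\ell$ by definition, and by $r_\ell$ by reciprocity with $y$. They therefore form a proper subgroup of $\Sel_\fl(E[p])$, and we can iterate.

It follows that $\Sel_\fl(E[p^k])=0$. Let $\mathcal F_v$ be the local conditions defining this group. They are self-dual, so Poitou--Tate duality gives an isomorphism
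\begin{equation*}
H^1(F,E[p^k])\xrightarrow{\sim}\bigoplus_v H^1(F_v,E[p^k])/\mathcal F_v.
\end{equation*}
Hence $c$ is a sum of classes $x$ each of which violates $\mathcal F_v$ at a single place $v$, with $v\notin S$.

\textit{Step 2.} Let $p^j$ be the order of such an $x$. From now on we view $x$ in $H^1(F,E[p^j])$ and use the local conditions of level $j$. The image of $x$ modulo the condition at $v$ has order $p^j$, and $\langle x,x\rangle_v=0$ by reciprocity.

If $v\in\fl$, then $u_v(x)$ is a unit, and \eqref{pairing} gives $r_v(x)=0$. So $x$ lies in $\Sel_{\fl\smallsetminus\{v\}}(E[p^j])$. This group is cyclic, since $u_v$ is injective on it.

If $v\notin\fl$, the restriction of $x$ to tame inertia is an equivariant embedding $\mu_{p^j}\rightarrow E[p^j]$, which makes $\fm=\fl\cup\{v\}$ a toric set. Locally at $v$ we can write $x=t+y$, where $y$ is unramified and $t$ comes from the class of a uniformizer in $H^1(F_v,\mu_{p^j})$. Both are isotropic, so $2\langle t,y\rangle_v=\langle x,x\rangle_v=0$. Thus the image of $y$ in $H^1(F_v,\Z/p^j\Z)$ is an unramified character trivial on a uniformizer, hence is zero. This says that $x\in\Sel_\fm(E[p^j])$. That group is cyclic, as restriction to inertia at $v$ embeds it in $\mathrm{End}(\mu_{p^j})$.
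\end{proof}

\section{Congruences with newforms of analytic rank zero}\label{sec-lift}

\subsection{Statement}

\subsubsection{Modular lifts}\label{modlift} A \emph{modular lift} of $\bar\rho$ is a newform $g$ of level prime to $p$, with an embedding of its Hecke field in $\Q_p$, such that:
\begin{enumerate}
\item its Galois representation $\rho_g:G_F\rightarrow\GL(T)=\GL_2(\Z_p)$ is a lift of $\bar\rho$;
\item there is an abelian variety $A_g/F$ attached to $g$.
\end{enumerate}
The newform of $E$ is an example. Condition (2) holds if $g$ is special (a twist of Steinberg) at some finite place, because $g$ then occurs on a Shimura curve.

We may assume that $T$ is a direct summand of $T_pA_g$. Put $W=T\otimes\Q_p/\Z_p$ and $W_n=W[p^n]$. The Kummer conditions of $A_g$ induce conditions on $W_n$ with the two properties of \S\ref{loccond}. They define groups $\Sel(W_n)$, whose union we call $\Sel(W)$. Let us describe these conditions.

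At $v\nmid p$ the condition is the image of $H^1(F_v,T)$, which is also the kernel of $H^1(F_v,W_n)\rightarrow H^1(F_v,W)$. It is the unramified condition if $T$ is unramified at $v$. The groups $H^i(F_v,W)$ are finite, so the exponent of $H^1(F_v,W_n)$ is bounded independently of $n$.

At $v\mid p$, the Kummer condition of an abelian variety with good reduction is the flat cohomology of its torsion subgroup over $\mathcal O_{F_v}$. As $p$ is odd and unramified, maps of generic fibers extend to finite flat group schemes \cite{ray74}. So every $G_v$-equivariant map between such torsion groups, or their direct summands, respects the local conditions.

\begin{thm}\label{rankzero}
Assume that $E$ is ordinary at every place above $p$. Let $\fm$ be a toric set of level $j$ such that $\Sel_\fm(E[p^j])$ is cyclic. Then there is a modular lift $g$, special at some finite place, with
\begin{equation*}
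W_j\simeq E[p^j],\qquad \Sel_\fm(E[p^j])\subset\Sel(W_j),\qquad L(g,1)\neq0.
\end{equation*}
\end{thm}

\subsubsection{Two inputs}\label{inputs} The proof uses the following special cases of theorems of Kisin and Wan. In both, the setting is that of \S\ref{setting} and $E$ is ordinary above $p$.
\begin{description}
\item[(K)] A finitely ramified lift $G_F\rightarrow\GL_2(\Z_p)$ of $\bar\rho$ which is Barsotti--Tate and ordinary at all $v\mid p$ is attached to a newform \cite[Theorem 3.5.5]{kis09}.
\item[(W)] Let $g$ be a modular lift which is ordinary at all $v\mid p$ and special at some finite place. If $L(g,1)=0$, then $\Sel(W)$ is infinite \cite[Theorem 7]{wan15}.
\end{description}
The residual hypotheses of these theorems hold because $\bar\rho$ is surjective, $[F(\mu_p):F]=p-1$, and $\varepsilon\bmod p$ is ramified at each $v\mid p$.

\subsection{Lifting Galois representations}

\subsubsection{} Let $\ell$ be admissible (resp. auxiliary), and let $\psi$ be the trivial (resp. unramified quadratic) character of $G_\ell$. A lift of $\bar\rho|_{G_\ell}$ is \emph{of Steinberg type} if it is conjugate to $\psi\otimes\left(\begin{smallmatrix}\varepsilon&*\\0&1\end{smallmatrix}\right)$; we allow $*=0$. By Kummer theory, such a representation modulo $p^n$ lifts to one of Steinberg type over $\Z_p$.

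A \emph{datum of level $n$} consists of a lift $\rho_n$ of $\bar\rho$, a finite set of finite places $\Sigma\supset S$ outside which it is unramified, and lifts $\rho_v:G_v\rightarrow\GL_2(\Z_p)$ of $\rho_n|_{G_v}$ for $v\in\Sigma$. To \emph{add} an $n$-admissible or $n$-auxiliary prime to the datum is to put it in $\Sigma$, with a local lift of Steinberg type. We write $G_\Sigma$ for the Galois group of the maximal extension of $F$ unramified outside $\Sigma$ and infinity, and $\Sh^i_\Sigma(M)$ for the kernel of $H^i(G_\Sigma,M)\rightarrow\bigoplus_{v\in\Sigma}H^i(F_v,M)$.

The next lemma is a form of the doubling method of \cite{klr05}.

\begin{lem}\label{double}
Given a datum $(\rho_n,\Sigma,(\rho_v))$ of level $n$, there is a datum $(\rho_{n+1},\Sigma',(\rho'_v))$ of level $n+1$, with $\rho_{n+1}$ lifting $\rho_n$ and $\Sigma'\supset\Sigma$, such that:
\begin{enumerate}
\item for $v\in\Sigma$, the lift $\rho'_v$ is conjugate to $\rho_v$ by a matrix congruent to $1$ modulo $p^n$;
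\item the primes in $\Sigma'\smallsetminus\Sigma$ are auxiliary, with local lifts of Steinberg type.
\end{enumerate}
\end{lem}

\begin{proof}
Using Lemma \ref{cheb}(2), add $n$-auxiliary primes until $\Sh^1_\Sigma(\g)=\Sh^1_\Sigma(\g(1))=0$. Then $\Sh^2_\Sigma(\g)=0$, so $\rho_n$ has a lift $\rho'$ modulo $p^{n+1}$ unramified outside $\Sigma$. For $v\in\Sigma$ define a cocycle $z_v$ by $\rho_v\equiv(1+p^nz_v)\rho'\pmod{p^{n+1}}$. Put
\begin{equation*}
\lambda(\phi)=\sum_{v\in\Sigma}\langle z_v,\phi\rangle_v\qquad\text{for }\phi\in H^1(F,\g(1)).
\end{equation*}

Let $\ell\notin\Sigma$ be $(n+1)$-auxiliary for $\rho'$, and such that $u_\ell=\lambda$ on $H^1(G_\Sigma,\g(1))$. By Poitou--Tate duality and \eqref{pairing}, there is $h_\ell\in H^1(G_{\Sigma\cup\{\ell\}},\g)$ restricting to the class of $z_v$ at each $v\in\Sigma$, with $r_\ell(h_\ell)=-1$. Since $\Sh^1_\Sigma(\g)=0$, there is also $\phi_\ell\in H^1(G_{\Sigma\cup\{\ell\}},\g(1))$ with $r_\ell(\phi_\ell)=1$. For two distinct such primes, reciprocity between $h_{\ell'}$ and $\phi_\ell$ reads
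\begin{equation}\label{cross}
u_\ell(h_{\ell'})=u_{\ell'}(\phi_\ell)-\lambda(\phi_\ell).
\end{equation}
We have no control over $s_\ell=u_\ell(h_\ell)$. However, we can choose $p+1$ such primes one after the other so that, whenever $\ell$ precedes $\ell'$,
\begin{equation*}
u_{\ell'}(h_\ell)=u_\ell(h_{\ell'})=-s_\ell.
\end{equation*}
Indeed, by \eqref{cross} this amounts to prescribing $u_{\ell'}$ on the earlier $h_\ell$, on the earlier $\phi_\ell$, and on a basis of $H^1(G_\Sigma,\g(1))$. These classes are independent because of their ramification, so Lemma \ref{cheb}(2) applies to $\rho'$.

Two of the chosen primes satisfy $s_\ell=s_{\ell'}$. The class $h=(h_\ell+h_{\ell'})/2$ restricts to the class of $z_v$ at each $v\in\Sigma$, and $u_\ell(h)=u_{\ell'}(h)=0$. The last equalities mean that $\rho_{n+1}=(1+p^nh)\rho'$ is of Steinberg type at $\ell$ and $\ell'$.
\end{proof}

\subsubsection{} Put $d_v=[F_v:\Q_p]$ if $v\mid p$, and $d_v=0$ otherwise. Let $\mathcal C_v$ be a set of lifts of $\bar\rho|_{G_v}$ to $\Z_p$. We say that $\mathcal C_v$ is \emph{smooth from level $s$} if there is a subspace $L_v\subset H^1(F_v,\g)$ of dimension $\dim H^0(F_v,\g)+d_v$ with the following property. For $\varrho\in\mathcal C_v$, $n\geq s$ and a cocycle $z$ with class in $L_v$, the representation $(1+p^nz)\varrho\bmod p^{n+1}$ is the reduction of an element of $\mathcal C_v$.

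At an admissible or auxiliary prime, the lifts of Steinberg type are smooth from level $1$, with $L_\ell=H^1(F_\ell,\Fp(1))$. At other places the deformation ring may be singular, and we use the following observation from \cite{fkp21}.

\begin{lem}\label{local}
Let $\rho_v$ be a lift of $\bar\rho|_{G_v}$ given by the Tate module of an elliptic curve over $F_v$, which has good reduction if $v\mid p$. Then $\rho_v$ belongs to a set $\mathcal C_v$ which is smooth from some level $s$, and which consists of Barsotti--Tate lifts if $v\mid p$.
\end{lem}

\begin{proof}
Let $R$ be the lifting ring of $\bar\rho|_{G_v}$ if $v\nmid p$, and its Barsotti--Tate quotient if $v\mid p$. Then $R[1/p]$ is formally smooth of dimension $d=3+d_v$ at $\rho_v$. For $v\nmid p$ this holds because $H^2(F_v,\mathrm{ad}^0\rho_v[1/p])=0$; for $v\mid p$ see \cite[Theorem 3.3.8]{kis08}.

Write $R$ as a quotient of $\Z_p[[X_1,\ldots,X_e]]$, with $\rho_v$ at the origin and tangent space $\Q_p^d\times0$. By the implicit function theorem, for large $s$ the $\Z_p$-points of $R$ contain the graph $\mathcal C_v$ of an analytic map $\theta:p^s\Z_p^d\rightarrow p^s\Z_p^{e-d}$ with $\theta(0)=0$ and $d\theta(0)=0$. Enlarging $s$, we may assume that $a\equiv b\pmod{p^n}$ implies $\theta(a)\equiv\theta(b)\pmod{p^{n+1}}$.

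The tangent vectors $\Z_p^d\times0$ form a saturated submodule $Z$ of $Z^1(G_v,\mathrm{ad}^0\rho_v)$ containing the coboundaries. For $n\geq s$, replacing $a$ by $a+p^nt$ multiplies the representation modulo $p^{n+1}$ by $1+p^nz$, where $z$ is the reduction of $(t,0)\in Z$. So we may take for $L_v$ the image of $Z/pZ$, whose dimension is $d-(3-\dim H^0(F_v,\g))$.
\end{proof}

\begin{prop}[cf. \cite{ram02}]\label{rama}
Let $(\rho_N,\Sigma,(\rho_v))$ be a datum in which each $\rho_v$ lies in a set $\mathcal C_v$ smooth from level $N$. Then $\rho_N$ has a lift $\rho:G_F\rightarrow\GL_2(\Z_p)$ whose restriction to $G_v$ is in the closure of $\mathcal C_v$ for $v\in\Sigma$. Outside $\Sigma$ it is ramified only at finitely many auxiliary primes.
\end{prop}

\begin{proof}
Let $H_L\subset H^1(G_\Sigma,\g)$ and $H_{L^\perp}\subset H^1(G_\Sigma,\g(1))$ be defined by the $L_v$ and by their orthogonal complements. They have the same dimension by the Greenberg--Wiles formula, since $\sum d_v=[F:\Q]$ and $\bar\rho$ is totally odd.

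If they are non-zero, pick non-zero $h\in H_L$ and $\phi\in H_{L^\perp}$. Add an $N$-auxiliary prime $\ell$ with $u_\ell(h)u_\ell(\phi)\neq0$, taking for $\mathcal C_\ell$ the lifts of Steinberg type. Classes in the new $H_{L^\perp}$ are killed by $u_\ell$ by definition, and by $r_\ell$ by reciprocity with $h$. So this group is strictly smaller than the old one, and we may assume that $H_{L^\perp}=0$.

Then $\Sh^2_\Sigma(\g)=0$, and $H^1(G_\Sigma,\g)\rightarrow\bigoplus_{v\in\Sigma}H^1(F_v,\g)/L_v$ is onto. Suppose that $n\geq N$ and that $\rho_n$ is locally the reduction of an element of each $\mathcal C_v$. By the first fact it lifts modulo $p^{n+1}$. By the second, the lift can be corrected by a global cocycle so as to have the same local property. We conclude by passing to the limit.
\end{proof}

\subsection{Proof of Theorem \ref{rankzero}}

\subsubsection{A datum of large level} Let $\Sigma_0=S\cup\fm$. Put $E_v=E/F_v$ for $v\in S$, and let $E_v$ be the Tate curve of \S\ref{loccond} for $v\in\fm$. The module $E[p^j]$ and the Tate modules $T_pE_v$ form a datum of level $j$. Choose $s\geq1$ such that Lemma \ref{local} holds with this $s$ for all $v\in\Sigma_0$, and such that $p^s$ kills $E_v(F_v)[p^\infty]$ for all these places. Set
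\begin{equation*}
m=2j+1,\qquad N=m+s.
\end{equation*}
Applying Lemma \ref{double} repeatedly, we obtain a datum $(\rho_N,\Sigma,(\rho_v))$ in which $\Sigma\smallsetminus\Sigma_0$ consists of auxiliary primes. We may assume that there is at least one of them. We have $W_j=E[p^j]$, and for $v\in\Sigma_0$ we have isomorphisms $W_N\simeq E_v[p^N]$ extending the given ones on $W_j$.

\subsubsection{Bounding the Selmer group}\label{bound} Define $H\subset H^1(F,W_m)$ by the Kummer conditions of the $E_v$ at $\Sigma_0$ and the unramified conditions outside $\Sigma$. At $\Sigma\smallsetminus\Sigma_0$ there is nothing to impose, by \S\ref{primes}(3). Then $H[p^j]=\Sel_\fm(E[p^j])$, so $H$ is cyclic. If $p^{m-1}H=0$, put $H'=H$.

Otherwise $H$ has a generator $y$ of order $p^m$. Add to the datum an $N$-admissible prime $\ell_0$ with $u_{\ell_0}(y)=p^j$. Define $H'$ like $H$, but with the condition $H^1(F_{\ell_0},\mu_{p^m})=\ker u_{\ell_0}$ at $\ell_0$. Reciprocity with $y$ shows that $p^j$ kills $r_{\ell_0}(H')$. The kernel of $r_{\ell_0}$ on $H'$ is the kernel of $u_{\ell_0}$ on $H$, namely $H[p^j]$. So in both cases
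\begin{equation}\label{hprime}
\Sel_\fm(E[p^j])\subset H',\qquad p^{m-1}H'=0.
\end{equation}

\subsubsection{The newform} Smoothness from level $s$ is unaffected by conjugation, so Proposition \ref{rama} gives a lift $\rho$ of $\rho_N$. It is of Steinberg type at $\Sigma\smallsetminus\Sigma_0$ and Barsotti--Tate above $p$. It is ordinary there, because the finite flat model of $E[p]$ is unique and ordinary.

By (K) we have $\rho=\rho_g$ for a newform $g$. By local-global compatibility, $g$ has level prime to $p$ and is ordinary above $p$. Its local components being generic, it is special at $\Sigma\smallsetminus\Sigma_0$, and $\rho$ is ramified there. Thus $g$ is a modular lift.

\subsubsection{Conclusion} We claim that $\Sel(W_m)=H'$. The local conditions agree at unramified places, at auxiliary primes, and above $p$ by \S\ref{modlift}. Two cases remain.

Let $v\in\Sigma_0$ be prime to $p$. Then $H^0(F_v,W_N)$ is killed by $p^s$ with $s<N$, so it equals $H^0(F_v,W)$. The condition on $W_m$ is the image of this group under the boundary map for multiplication by $p^m$. It can be computed inside $W_{m+s}\simeq E_v[p^N]$, so it is the Kummer condition of $E_v$.

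At $\ell_0$, the lattice $T$ is a ramified extension of $\Z_p$ by $\Z_p(1)$. The boundary map $H^1(F_{\ell_0},\Z_p)\rightarrow H^2(F_{\ell_0},\Z_p(1))$ is therefore injective, and $H^1(F_{\ell_0},\Z_p(1))$ surjects onto $H^1(F_{\ell_0},T)$. So the condition is $H^1(F_{\ell_0},\mu_{p^m})$, which proves the claim.

By \eqref{hprime}, the group $\Sel(W)$ contains $\Sel_\fm(E[p^j])$ and has no element of order $p^m$. It is therefore finite, and $L(g,1)\neq0$ by (W). \qed

\section{Background on visibility}\label{sec-vis}

\subsection{Visibility and congruences}

It is convenient to transfer the notion of modularity to finite coefficients. Let $M$ be a finite $G_F$-module which embeds in some modular abelian variety. We call $x\in H^1(F,M)$ \emph{modular} if there is such an embedding $M\rightarrow C$ for which $x$ maps to zero in $H^1(F,C)$. For instance, if $J$ is modular, the Kummer class in $H^1(F,J[n])$ of a point of $J(F)$ is modular. The next lemma is the usual gluing construction (cf. \cite[\S3]{cm00}, \cite{tam24}).

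\begin{lem}\label{glue}
Let $M$ and $M'$ be as above, and let $A$ be a modular abelian variety.
\begin{enumerate}
\item Equivariant maps $M\rightarrow A$ and $M\rightarrow M'$ send modular classes to modular classes.
\item If $M\subset M'$, a class in $H^1(F,M)$ with modular image in $H^1(F,M')$ is modular.
\item The modular classes form subgroups of $H^1(F,M)$ and of $H^1(F,A)$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $x$ dies under $M\subset C$, and let $u:M\rightarrow A$ be equivariant. The quotient of $A\times C$ by $\{(u(m),-m):m\in M\}$ is modular and contains $A$, and $u(x)$ dies in it. This proves the first half of (1), and the second follows on embedding $M'$ in some $A$. Assertion (2) is clear. For (3), if two classes die in $C_1$ and in $C_2$, both die in the quotient of $C_1\times C_2$ by the antidiagonal copy of $M$ (resp. of $A$).
\end{proof}

\subsection{Shimura curves}\label{shimura}

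Our Shimura curves $Y/F$ are attached to groups $B^\times/F^\times$, and are compactified if necessary. They need not be geometrically connected. By Eichler--Shimura and Jacquet--Langlands theory, $J=\mathrm{Pic}^0_{Y/F}$ is modular. It has good reduction wherever $B$ is split and the level is maximal \cite[\S1]{nek07}.

Choose such a place $w\notin S$ with $\mathrm{tr}\,\bar\rho(\Frob_w)\neq\pm(q_w+1)$, and put $\eta=T_w^2-(q_w+1)^2$. On the free abelian group on the geometric components of $Y$, the operator $T_w$ acts as $q_w+1$ times an involution. So $\eta$ sends any divisor to one of degree zero on each component. It acts on a modular lift of $\bar\rho$ unramified at $w$ by a $p$-adic unit.

\section{Modularity of torsors of $p$-power order}\label{sec-mod}

\subsection{Statements}

\begin{thm}\label{mainthm}
Let $E$ be a modular elliptic curve of conductor $\fn$ over a totally real field $F$. Let $p\geq5$ be a prime unramified in $F$ and prime to $\fn$, such that $G_F\rightarrow\mathrm{Aut}(E[p])$ is surjective.
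\begin{enumerate}
\item If $E$ is ordinary at all places above $p$, then every class in $H^1(F,E)[p^\infty]$ which is locally trivial at the places dividing $p\fn$ is modular.
\item Suppose that $r=\mathrm{ord}_{s=1}L(E/F,s)\leq1$, and that either $r\equiv[F:\Q]\pmod2$ or $j(E)$ is not integral. Then every class in $\Sh(E/F)[p^\infty]$ is modular.
\end{enumerate}
\end{thm}

The alternative in (2) always holds for semistable curves, since a curve with good reduction everywhere has root number $(-1)^{[F:\Q]}$. We first draw a geometric consequence.

\begin{corol}
Let $E/F$ be a modular elliptic curve without complex multiplication. There is a set of primes $\mathcal P$ of positive density with the following property. Let $X/F$ be a genus one curve with Jacobian $E$, whose period $n$ has all its prime factors in $\mathcal P$. If $X(F_v)\neq\emptyset$ for all $v\mid n$, then $X$ embeds in a modular abelian variety.
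\end{corol}

\begin{proof}
Let $\mathcal P$ consist of the primes $p$ which split completely in $F$, satisfy the hypotheses of Theorem \ref{mainthm}(1), and have $E(F_v)[p]=0$ for all $v\mid\fn$. By Serre's theorems on open image and on supersingular primes, the split primes outside $\mathcal P$ have density zero. For $p\in\mathcal P$ and $v\mid\fn$, local duality gives $H^1(F_v,E)[p^\infty]=0$. So the theorem applies to each primary component of the class of $X$, and we conclude by Lemma \ref{glue}(3).
\end{proof}

\subsection{Visibility of the Bertolini--Darmon classes}

Let $g$ be a modular lift, with Hecke eigenvalues $a_v\in\Z_p$. In this subsection and the next, admissibility refers to $\rho_g$.

\subsubsection{Definite data}\label{definite} Let $K/F$ be a totally imaginary quadratic extension unramified above $p$. Let $B\supset K$ be a totally definite quaternion algebra over $F$, and $U=\prod U_v\subset\hat B^\times$ an open compact subgroup. Let $\Delta$ be a finite set of finite places, none above $p$, such that:
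\begin{enumerate}
\item for $v\notin\Delta$, the form $g$, the algebra $B$ and the field $K$ are unramified at $v$, and $U_v$ is the unit group of a maximal order containing $\mathcal O_{K,v}$;
\item for some $v\in\Delta$, the image of $U_v$ in $B_v^\times/F_v^\times$ is torsion-free.
\end{enumerate}
Put $X_U=B^\times\backslash\hat B^\times/\hat F^\times U$. The \emph{period} of a function $\varphi$ on $X_U$ is the finite sum
\begin{equation*}
P(\varphi)=\sum_{t\in K^\times\backslash\hat K^\times/\hat F^\times(\hat K^\times\cap U)}\varphi(t).
\end{equation*}
We need the first reciprocity law of \cite{bd05} in the following form, which uses no multiplicity one statement (cf. \cite{nek12}).

\begin{prop}\label{rl}
Let $\varphi:X_U\rightarrow\Z/p^N\Z$ satisfy $T_v\varphi=a_v\varphi$ for all $v\notin\Delta$ prime to $p$. Let $\ell\notin\Delta$ be $N$-admissible and inert in $K$. There is a modular class $\kappa\in H^1(F,W_N)$, satisfying the Selmer conditions outside $\Delta\cup\{\ell\}$, such that $r_\ell(\kappa)$ is a unit multiple of $P(\varphi)$.
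\end{prop}

\begin{proof}
\textit{Step 1: the point.} Switch the invariants of $B$ at $\ell$ and at one real place. Let $Y$ be the resulting Shimura curve, of level $U$ away from $\ell$ and maximal at $\ell$, and let $J$ be its Jacobian. We use two standard consequences of the \v{C}erednik--Drinfeld uniformization (\cite[\S\S5, 8]{bd05} for $F=\Q$, and \cite[\S1]{nek12} in general).
\begin{enumerate}
\item[(a)] Over $K_\ell$, the curve $Y$ has a regular, split, totally degenerate semistable model. Its dual graph has vertex set $X_U\times\Z/2\Z$, compatibly with Hecke operators away from $\ell$. The sum of the neighbors of $(x,i)$ is $(T_\ell x,i+1)$.
\item[(b)] There is a $K$-rational divisor $D=\sum_ty_t$ of CM points, indexed as in the definition of $P$. Each $y_t$ is rational over $K_\ell$, and reduces to a component whose first coordinate is $t$.
\end{enumerate}
Let $\Phi$ be the $p$-part of the component group of $J$ over $K_\ell$. The component group is the quotient of the group of divisors on the graph, of degree zero on each connected component, by the elements $(T_\ell x,i+1)-(q_\ell+1)(x,i)$. As $a_\ell\equiv q_\ell+1\pmod{p^N}$, the function $(x,i)\mapsto\varphi(x)$ induces a map
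\begin{equation*}
\varphi:\Phi/I\Phi\rightarrow\Z/p^N\Z.
\end{equation*}
Here $I$ is the ideal generated by $p^N$ and the $T_v-a_v$, for $v\notin\Delta$ prime to $p\ell$. By (b), the point $\eta D\in J(K)$ is sent to a unit multiple of $P(\varphi)$.

\textit{Step 2: the Galois module.} Let $\mathbf T$ be the $\Z_p$-algebra generated by these $T_v$ acting on $T_pJ$, localized at the maximal ideal containing $I$. (If there is none, then $P(\varphi)=0$ and we take $\kappa=0$.) Since $\bar\rho$ is absolutely irreducible, $\mathbf T[G_F]$ acts on the localized Tate module through a surjection onto $\mathrm M_2(\mathbf T)$, and a lift of $\bar\rho$ is determined by its traces \cite{car94}. Therefore
\begin{equation*}
T_pJ/I\simeq W_N\otimes M
\end{equation*}
for a $\Z/p^N\Z$-module $M$ with trivial Galois action.

Let $I_\ell$ be the inertia group. As $J$ has split toric reduction over $K_\ell$, the group $H^1(I_\ell,T_pJ)$ is an extension of a sum of copies of $\Z_p(-1)$ by $\Phi$. The Kummer class of a point restricts on $I_\ell$ to its image in $\Phi$, up to sign. The Frobenius of $K_\ell$ acts trivially on $\Phi$, and by $q_\ell^{-2}\not\equiv1\pmod p$ on the quotient. So $\Phi$ is a Hecke-stable direct summand. Since $H^1(I_\ell,-)$ is right exact, we get
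\begin{equation*}
\Phi/I\Phi\simeq H^1(I_\ell,T_pJ/I)^{\Frob_\ell^2=1}=\mathrm{Hom}(I_\ell,\mu_{p^N})\otimes M\simeq M.
\end{equation*}
Thus $\varphi$ is a linear form on $M$, and it defines a $G_F$-equivariant map $\pi:J[p^N]\rightarrow W_N$.

\textit{Step 3: the class.} Let $\kappa$ be the image under $\pi$ of the Kummer class of $\mathrm{Tr}_{K/F}(\eta D)\in J(F)$. It is modular by Lemma \ref{glue}. It satisfies the Selmer conditions outside $\Delta\cup\{\ell\}$, because $J$ has good reduction there (use \S\ref{modlift} above $p$). Finally, $\Frob_\ell$ acts trivially on $\mathrm{Hom}(I_\ell,\mu_{p^N})$, so taking the trace doubles the restriction to inertia. Hence $r_\ell(\kappa)$ is a unit multiple of $\varphi(\eta D)$.
\end{proof}

\subsection{Generating the Selmer group}

For a finite set $\fl$ of $N$-admissible primes, let $\Sel^\fl(W_N)$ be the group obtained by dropping the local conditions at $\fl$. The following lemma removes the bounded errors that our classes will carry.

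\begin{lem}\label{absorb}
Let $K$ be as in \S\ref{definite}, and let $a\geq0$. Suppose that for every $N$ there is a finite set $\fl_0$ of $N$-admissible primes with the following properties.
\begin{enumerate}
\item The classes in $p^a\Sel^{\fl_0}(W_N)$ are modular.
\item For all but finitely many $N$-admissible primes $\ell$ inert in $K$, there is a modular class $\kappa_\ell\in\Sel^{\fl_0\cup\{\ell\}}(W_N)$ with $r_\ell(\kappa_\ell)=p^a$.
\end{enumerate}
Then, for every $k$, all classes in $\Sel(W_k)$ are modular.
\end{lem}

\begin{proof}
Take $N=k+2a$. By Lemma \ref{cheb}(1), we can enlarge $\fl_0$ by primes as in (2) to a set $\fl$ such that no non-zero class of $\Sel(W_1)$ is locally trivial at all primes of $\fl$. The same then holds for $\Sel(W_n)$, for $n\leq N$. The Greenberg--Wiles formula gives $|\Sel^\fl(W_n)|=p^{n|\fl|}$. Comparing $n=1$ and $n=N$, we see that $H=\Sel^\fl(W_N)$ is free over $\Z/p^N\Z$.

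For $h\in H$ we have
\begin{equation*}
p^ah-\sum_{\ell\in\fl\smallsetminus\fl_0}r_\ell(h)\kappa_\ell\in\Sel^{\fl_0}(W_N).
\end{equation*}
So $p^{2a}H$ consists of modular classes. By freeness, $p^{2a}H=H[p^k]$, which contains $\Sel(W_k)$. We conclude by Lemma \ref{glue}(2).
\end{proof}

\begin{prop}\label{low}
Let $g$ be a modular lift of analytic rank $r$. Assume that $r=0$, or that $r=1$ and $g$ is the newform of $E$. Assume also that $r\equiv[F:\Q]\pmod2$, or that $g$ is special at some finite place. Then all classes in $\Sel(W_k)$ are modular, for every $k$.
\end{prop}

\begin{proof}
If a totally imaginary quadratic extension $K/F$ splits above $p$ and at the level of $g$, the root number of $g$ over $K$ is $(-1)^{[F:\Q]}$. This sign can be reversed by changing $K$ at one special place. By our assumption, we can thus prescribe $K$ at finitely many places so that it splits above $p$ and the twist $g^K$ has root number $+1$. By \cite[Theorem B]{fh95}, some $K$ with this local behavior has $L(g^K,1)\neq0$. We check the hypotheses of Lemma \ref{absorb} for this $K$.

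\textit{The case $r=0$.} Since $L(g/K,1)\neq0$, Waldspurger's theorem \cite{wal85} gives a totally definite algebra $B\supset K$, split above $p$, and a vector $\varphi$ with non-zero period in the transfer of $g$ to $B$. Spherical vectors are test vectors wherever $g$ and $K$ are unramified, and the period is rational over the Hecke field. So we may take $\varphi:X_U\rightarrow\Z_p$, with $U$ and $\Delta$ as in \S\ref{definite}, and $P(\varphi)\neq0$.

Let $p^b$ kill $H^1(F_v,W_N)$ for all $v\in\Delta$ and all $N$. Multiplying the classes of Proposition \ref{rl} by $p^b$ and by a unit, we obtain (2) with $\fl_0=\emptyset$ and $a=b+v_p(P(\varphi))$.

Given $x\in\Sel(W_N)$, Lemma \ref{cheb}(1) provides a prime $\ell$ as in (2) for which $u_\ell(x)$ has the same order as $x$. Reciprocity with $\kappa_\ell$ gives $p^au_\ell(x)=0$. Hence $p^a\Sel(W_N)=0$, which proves (1).

\textit{The case $r=1$.} Now $L(E/K,s)$ has a simple zero. The Gross--Zagier formula \cite{yzz13} gives a Shimura curve $Y$ with Jacobian $J$, a Hecke-equivariant map $\alpha:J\rightarrow E$, and a CM divisor $D=\sum_ty_t$ such that $\alpha(\eta D)\in E(K)$ has infinite order. As before, we may assume that the level satisfies the two conditions of \S\ref{definite} for some set $\Delta$, and we define $b$ in the same way. By Kolyvagin's theorem over totally real fields \cite{nek07}, \cite{yzz13}, the module $E(K)\otimes\Z_p=E(F)\otimes\Z_p$ is free on one generator $y$, and some $p^e$ kills $\Sh(E/F)[p^\infty]$. Write $\alpha(\eta D)$ as a unit multiple of $p^cy$.

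Given $N$, choose an $N$-admissible prime $\ell_1\notin\Delta\cup\{w\}$, inert in $K$, such that $u_{\ell_1}(y)$ is a unit. Put $\fl_0=\{\ell_1\}$. Reciprocity with $y$ shows that $\Sel^{\fl_0}(W_N)=\Sel(W_N)$. Multiplying by $p^e$ sends this group to Kummer classes of points of $E$. So (1) holds for $a\geq e$.

Let $\mathbf F$ be the residue field of $K$ at $\ell_1$, and let $B$ be the definite algebra obtained from that of $Y$ by ramifying it at $\ell_1$ and at its split real place. The supersingular points of $Y$ modulo $\ell_1$ are $\mathbf F$-rational. They are identified, Hecke-equivariantly away from $\ell_1$, with a set $X_U$ for $B$, in such a way that $y_t$ reduces to $t$ (\cite[\S9]{bd05}, \cite[\S1]{nek12}). Therefore
\begin{equation*}
\varphi:X_U\rightarrow E(\mathbf F)/p^N\simeq\Z/p^N\Z,\qquad x\mapsto\alpha(\eta x),
\end{equation*}
has the Hecke eigenvalues of $E$. Its period is the reduction of $\alpha(\eta D)$. As $y$ generates the target, this is a unit multiple of $p^c$. Apply Proposition \ref{rl} with $\Delta\cup\{\ell_1\}$ in place of $\Delta$, and multiply the classes by $p^{b+e}$ and by a unit. This gives (2) with $a=b+c+e$, which does not depend on $N$.
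\end{proof}

\subsubsection{Proof of Theorem \ref{mainthm}} For (2), note that the newform of $E$ is special wherever $j(E)$ is not integral. Every class in $\Sh(E/F)[p^k]$ comes from the Selmer group of $E[p^k]$. It is therefore modular, by Proposition \ref{low} and Lemma \ref{glue}(1).

For (1), lift the given class to $c\in H^1(F,E[p^k])$ for some $k$. Then $c$ satisfies the Kummer conditions at $S$. By Proposition \ref{gen} and Lemma \ref{glue}, it is enough to show that the elements of a cyclic group $\Sel_\fm(E[p^j])$ are modular. Theorem \ref{rankzero} places this group inside $\Sel(W_j)$, with $W_j\simeq E[p^j]$, for a modular lift $g$ of analytic rank zero which is special at some place. Proposition \ref{low} applies to $g$, and the proof is complete. \qed

\begin{rem}
The proof exhibits the lift $c$ as a sum of images of Kummer classes of Heegner points on Shimura curves over $F$. Ordinarity enters only through \S\ref{inputs}. For $F=\Q$, a converse theorem at all primes has been announced for elliptic curves (see \cite{bt26}). It cannot replace (W) as stated, since we have no control on the degree of the Hecke field of $g$.
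\end{rem}

\subsection{Example}

Let $E$ be the curve $Y^2+Y=X^3+X^2-2X$, of conductor $389$ and rank two over $\Q$. Let $p\geq11$ be a prime of good ordinary reduction, and let $F$ be any real abelian field in which $p$ is unramified. Then $E/F$ is modular by cyclic base change. As $E$ is semistable, $G_\Q$ surjects onto $\mathrm{Aut}(E[p])$ \cite[Theorem 4]{maz78}. So does $G_F$, because the largest abelian subfield of $\Q(E[p])$ is $\Q(\mu_p)$. By Theorem \ref{mainthm}(1), every $E$-torsor over $F$ of $p$-power order having points at the places above $389p$ lies on a modular abelian variety over $F$.

\end{document}
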